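# Absence of Triplet Superconductivity in the Two-Band Hubbard Model in Infinite D: a Reflection Positivity Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact self-consistency equations of the two-band Hubbard model on the infinitely connected Bethe lattice. We prove that the normal state is stable against odd-frequency triplet pairing at every positive temperature, doping and interaction strength: all pairing eigenvalues in this channel are smaller than 1. The exact eigenvalues therefore cannot approach the value 1.75 obtained by exact diagonalization at $n\sim2$. We also prove that any solution with triplet order is unstable. The proofs use no small parameter and include all vertex corrections. They do not decide the singlet channel.

---

Whether repulsion alone can make a copper-oxygen plane superconducting has been asked since the first multiband models of these materials [1]. In infinite dimensions [2] the question takes a sharp form. The lattice reduces to a self-consistent impurity problem, and pairing is local in space. It is then either a singlet, even in frequency, or a triplet of Berezinskii's type, odd in frequency [3].

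Georges, Kotliar and Krauth derived the equations for the two-band model and studied them by Quantum Monte Carlo [4]. Krauth and Caffarel then linearized them around the normal state, using exact diagonalization with up to eight sites [5]. An eigenvalue above 1 signals an instability. They reported $\lambda\sim2$ in the singlet sector at small doping, and $\lambda=1.75$ in the triplet sector at $n\sim2$. Later diagonalization work also found a singlet transition [6].

Uniform odd-frequency pairing has remained controversial. Coleman, Miranda and Tsvelik were led to a staggered state [7], and Heid argued that a uniform one is thermodynamically unstable [8]. Solenov, Martin and Mozyrsky disputed this [9], while Fominov *et al.* objected that the alternative state has no Hamiltonian description [10]. The closest theorem is due to Langmann, Hainzl, Seiringer and Balatsky, who exclude triplet odd-frequency pairing by phonons and spin fluctuations within Eliashberg theory [11]. That theory omits vertex corrections, which have been proposed as a way around the obstruction [12]. It does not apply to a strongly correlated impurity.

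In this paper we settle the triplet question for the exact equations at all $T>0$, and the answer is negative. We first explain the method, which combines reflection positivity in imaginary time [13] with a count of dimensions of the kind used for indefinite inner products [14]. We then apply it to the normal state (Theorem 1) and to superconducting solutions (Theorem 2).

The model is

$$
\mathcal H=-\frac{t}{\sqrt z}\sum_{\langle ij\rangle\sigma}\big(d^\dagger_{i\sigma}p_{j\sigma}+\text{h.c.}\big)+\epsilon_d\sum_i n^d_i+\epsilon_p\sum_j n^p_j+U_d\sum_i n^d_{i\uparrow}n^d_{i\downarrow},
\tag{1}
$$

where the $d$ and $p$ orbitals occupy the two sublattices of a Bethe lattice, $z\to\infty$, and $t>0$. In Nambu notation the local Green's functions $\mathbf D,\mathbf P$ and the bath function $\mathbf D_0$ of the $d$ site obey [4]

$$
\mathbf D_0^{-1}=i\omega+(\mu-\epsilon_d)\sigma_3-t^2\sigma_3\mathbf P\sigma_3,\qquad
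\mathbf P^{-1}=i\omega+(\mu-\epsilon_p)\sigma_3-t^2\sigma_3\mathbf D\sigma_3 .
\tag{2}
$$

The second equation describes a noninteracting impurity. We thus have two impurities, each providing the bath of the other. The substitution $p_\sigma=ic_\sigma$ removes the outer factors $\sigma_3$.

We write $d_\uparrow=(\gamma_1+i\gamma_2)/\sqrt2$ and $d_\downarrow=(\gamma_3+i\gamma_4)/\sqrt2$ with Hermitian $\gamma_j$, and likewise for $c_\sigma$. Each impurity has a Hamiltonian

$$
H=H_{\rm loc}+H_{\rm bath}+i\sum_j\gamma_j\eta_j ,
$$

where $H_{\rm bath}$ is quadratic and the Hermitian $\eta_j$ are linear in the bath fermions. Let $g_{jk}(\tau,\tau')=\langle T\gamma_j(\tau)\gamma_k(\tau')\rangle$, and let $\Delta_{jk}$ be the same function for the $\eta_j$ in the uncoupled bath. Eq. (2) becomes

$$
\Delta_d=t^2g_p,\qquad \Delta_p=t^2g_d .
\tag{3}
$$

Both $g$ and $\Delta$ have the Lehmann form $\int d\nu(E)/(E-i\omega)$, with $\nu$ a finite positive matrix measure. For $g$ its total mass is the identity. A *solution* is any pair of such functions satisfying eq. (3) at $\beta<\infty$. It need not be unique, stable, or of lowest free energy. Continuous baths are limits of finite ones, and the inequalities below pass to the limit [15].

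Time runs over $(-\beta/2,\beta/2)$, with negative half $I_-$ and positive half $I_+$. Products of kernels include an integration over time, and transposition exchanges both indices and times. For square-integrable kernels with $x^T=-x$ we put

$$
B[x]=\tfrac12\sum_{jk}\iint x_{jk}(\tau,\tau')\,\gamma_j(\tau)\gamma_k(\tau'),\qquad
\langle x,y\rangle=\tfrac12\sum_{jk}\iint\overline{x_{jk}}\,y_{jk}.
$$

Integrating out the bath gives the weight $e^{B[\Delta]}$. A small change $x$ of $\Delta$ therefore changes $g$ by

$$
(\chi x)_{jk}(\tau,\tau')=\langle T\gamma_j(\tau)\gamma_k(\tau')\,;B[x]\rangle ,
$$

where the semicolon denotes the connected average. The kernel of $\chi$ is bounded, so $\chi$ is compact. The linearization of eq. (3) is

$$
M(x_d,x_p)=t^2(\chi_px_p,\ \chi_dx_d).
\tag{4}
$$

We call a kernel *static* if it depends only on $\tau-\tau'$. On static kernels, one full loop of the iteration is $K=t^4\chi_d\chi_p$. Its anomalous block is the matrix $\partial F^{n+1}/\partial F^n$ of Ref. [5].

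We will often work in a *sector*. Take a group of orthogonal transformations of the $\gamma_j$, the same on both sublattices, that are symmetries of the local Hamiltonians and of the solution. A sector consists of the kernels that transform under this group with prescribed signs.

The method rests on three lemmas and a count of dimensions. These hold for arbitrary local Hamiltonians on finite-dimensional spaces. Define

$$
(Rx)(\tau,\tau')=x(-\tau,-\tau'),\qquad \hat x(\tau,\tau')=x(\tau,-\tau')\quad(\tau,\tau'\in I_+).
$$

Since $\gamma_j(\tau)^\dagger=\gamma_j(-\tau)$, we have $B[x]^\dagger=B[-R\bar x]$. Hence

$$
\langle TB[x]^\dagger;B[y]\rangle=-\langle x,R\chi y\rangle ,
\tag{5}
$$

and $R\chi$ is self-adjoint. For the same reason $R\bar\Delta=-\Delta$.

If $O$ is a time-ordered expression with all its times in $I_+$, then $OO^\dagger$ is already time ordered, and

$$
\langle TOO^\dagger\rangle=Z^{-1}\,{\rm Tr}\,e^{-\beta H}OO^\dagger\ge0 .
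\tag{6}
$$

This is reflection positivity. It shows in particular that $\hat g$ and $\hat\Delta$ are nonnegative operators.

We also use Wick's theorem for the bath. An inserted $\eta$ contracts either with a vertex $-i\gamma\eta$ or with another inserted $\eta$. Inside time-ordered averages we may therefore substitute

$$
\eta=i\Delta\gamma+\eta^0,
\tag{7}
$$

where $\eta^0$ is an independent Gaussian field with covariance $\Delta$.

**Lemma 1.** *Let $a$ be a square-integrable matrix kernel on $I_+\times I_+$. If the antisymmetric kernel $x$ vanishes on $I_-\times I_-$ and $\hat x=a\hat\Delta$, then*

$$
\langle x,R\chi x\rangle\le{\rm tr}\big(a\hat\Delta a^\dagger\hat g^T\big).
\tag{8}
$$

*Proof.* Extend $a$ by zero. The kernel $b=x-a\Delta-\Delta a^T$ is antisymmetric and supported in $I_+\times I_+$. So the operator

$$
O=B[b]-i\sum_{jk}\iint a_{jk}(\tau,\sigma)\,T\gamma_j(\tau)\eta_k(\sigma)
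$$

involves positive times only. By eq. (7) and $R\bar\Delta=-\Delta$, we may replace $O$ by $B[x]-i\gamma a\eta^0$ and $O^\dagger$ by

$$
B[x]^\dagger+i\sum_{jk}\iint\overline{a_{jk}(\tau,\sigma)}\,\eta^0_k(-\sigma)\gamma_j(-\tau).
$$

Now apply eq. (6) to $O-\langle O\rangle$. The two $B$ terms give $-\langle x,R\chi x\rangle$ by eq. (5). Terms with a single $\eta^0$ vanish. The contraction of the two $\eta^0$ gives

$$
\sum_{jklm}\int a_{jk}(\tau,\sigma)\,\Delta_{kl}(\sigma,-\sigma')\,\overline{a_{ml}(\tau',\sigma')}\,g_{jm}(\tau,-\tau'),
$$

which is the right side of eq. (8). ∎

**Lemma 2.** *For every solution, $\hat g_d$ is injective.*

*Proof.* For $\alpha=d,p$, let $\mathcal K_\alpha$ be the closed space of square-integrable row vectors $f$, supported in $I_+$, such that $fg_\alpha$ vanishes on $I_-$. We must show that $\mathcal K_d=0$.

Take $f\in\mathcal K_d$ and put $O=\int f\gamma$. Then $\langle OO^\dagger\rangle=0$. The Cauchy–Schwarz inequality for eq. (6) gives $\langle O\,\eta_k(\sigma)\rangle=0$ for $\sigma\in I_-$. By eq. (7), this says that $fg_d\Delta_d=t^2fg_dg_p$ vanishes on $I_-$. So $fg_d\in\mathcal K_p$. The same argument for the $p$ site shows that $\mathcal K_d$ is invariant under right multiplication by $W=g_dg_p$.

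The operator $W$ is compact, so its resolvent set is connected. Hence $\mathcal K_d$ is invariant under the resolvent of $W$, and under the Riesz projection onto any nonzero eigenvalue. Since $W(\omega)\to0$ at large frequency, each such projection involves finitely many Matsubara frequencies. It thus maps $f$ to a trigonometric polynomial vanishing on $I_-$, that is, to zero.

Finally, each matrix $W(\omega)$ is invertible, because each $g_\alpha(\omega)$ has a definite imaginary part. Every Fourier coefficient of $f$ is therefore a sum of these projections, and $f=0$. ∎

Let $\mathcal X$ be the Hilbert space of pairs $x=(x_d,x_p)$ in a given sector. Define the self-adjoint operators

$$
J(x_d,x_p)=(Rx_p,Rx_d),\qquad
A=J(1-M)=J-t^2\,{\rm diag}(R\chi_d,R\chi_p).
\tag{9}
$$

We have $J^2=1$, and $A-J$ is compact. Let $\mathcal X_\pm$ be the eigenspaces of $J$, and let $\Pi$ project onto $\mathcal X_+$.

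**Lemma 3.** *For every solution there is a closed subspace $\mathcal N\subset\mathcal X$ such that*

1. *its elements vanish on $I_-\times I_-$;*
2. *$\langle x,Jx\rangle\ge0$ and $\langle x,Ax\rangle\ge0$ for $x\in\mathcal N$;*
3. *$\Pi$ maps $\mathcal N$ bijectively onto $\mathcal X_+$.*

*Proof.* Consider the pairs that vanish on $I_-\times I_-$, are arbitrary on $I_+\times I_+$, and satisfy

$$
\hat x_d=a\hat\Delta_d,\qquad \hat x_p=-a^T\hat\Delta_p
$$

for some $a$ in the sector. Let $\mathcal N$ be the closure of this space, and put $\kappa={\rm tr}(a\hat g_pa^\dagger\hat g_d^T)\ge0$.

Only the two mixed blocks contribute to $\langle x_p,Rx_d\rangle$, and they contribute equally. Using antisymmetry and then eq. (3),

$$
\langle x_p,Rx_d\rangle=-{\rm tr}\big(\hat x_d\,\overline{\hat x_p}\big)={\rm tr}\big(a\hat\Delta_da^\dagger\hat\Delta_p^T\big)=t^4\kappa .
$$

So $\langle x,Jx\rangle=2t^4\kappa\ge0$. Again by eq. (3), the right side of eq. (8) equals $t^2\kappa$ for each of the two impurities. Hence

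$$
\langle x,Ax\rangle\ge2t^4\kappa-2t^4\kappa=0 .
$$

This exact cancellation is where self-consistency matters. Both inequalities extend to the closure.

Next, $\Pi x=(y,Ry)$ with $2y=x_d+Rx_p$. The blocks of $y$ on $I_+\times I_+$ and $I_-\times I_-$ are arbitrary, while

$$
2\hat y=a\hat\Delta_d+\hat\Delta_p^Ta .
$$

As a map on Hilbert–Schmidt kernels $a$, the right side is a sum of two nonnegative operators. The second is injective by Lemma 2. The sum preserves the sector and has dense range in it, so $\Pi\mathcal N$ is dense in $\mathcal X_+$. But $\langle x,Jx\rangle\ge0$ means $\|x\|^2\le2\|\Pi x\|^2$. Thus $\Pi$ is injective on $\mathcal N$ with closed range. ∎

The vectors of $\mathcal N$ are not static, and we must extract the static information from them. Let $Q_n$ project onto the kernels whose two Matsubara frequencies are at most $\omega_n$ in modulus. It has finite rank and commutes with $J$.

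**Proposition.** *For every solution and every sector there is a $c>0$ with the following property. For all large $n$, on the static part of $Q_n\mathcal X$, the operator $Q_nAQ_n$ has at least as many eigenvalues above $c$ as $J$ has positive eigenvalues.*

*Proof.* We first show that $\mathcal N\cap\ker A=0$. The space $\ker A=\ker(1-M)$ is finite dimensional and invariant under time translation. For $x$ in this space and fixed $r$, the function $x(s+r,s)$ is therefore a trigonometric polynomial in $s$. If also $x\in\mathcal N$ and $|r|<\beta/2$, it vanishes on an interval, and so identically. By antiperiodicity this covers almost all pairs of times.

We next prove the assertion on the whole of $Q_n\mathcal X$. If it fails, there is a subsequence and there are numbers $c_n\downarrow0$ such that $Q_nAQ_n$ has fewer than $\dim Q_n\mathcal X_+$ eigenvalues above $c_n$. By Lemma 3, the space $\{x\in\mathcal N:\Pi x\in Q_n\mathcal X_+\}$ has exactly this dimension. It therefore contains a unit vector $x_n$ orthogonal to the corresponding eigenvectors.

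Put $A_n=J+Q_n(A-J)Q_n$, so that $\|A_n-A\|\to0$. The vector $(1-Q_n)x_n$ lies in $\mathcal X_-$, and $A_n$ acts on it as $-1$. So $x_n$ lies in the spectral subspace where $A_n\le c_n$. Using $\langle x_n,Ax_n\rangle\ge0$, we find

$$
\|(c_n-A_n)x_n\|^2\le(c_n+\|A_n\|)\,\langle x_n,(c_n-A_n)x_n\rangle
\le(c_n+\|A_n\|)(c_n+\|A_n-A\|)\to0 .
$$

Thus $Ax_n\to0$. Since $A-J$ is compact and $J^2=1$, a subsequence of the $x_n$ converges in norm. Its limit is a unit vector in $\mathcal N\cap\ker A$, a contradiction.

Finally, decompose $Q_n\mathcal X$ according to the total frequency $\Omega$ of the kernel. The operator $M$ preserves $\Omega$, while $J$ reverses it. On the part with $\Omega\ne0$, both $J$ and $Q_nAQ_n$ therefore anticommute with ${\rm sgn}\,\Omega$, and their spectra are symmetric about zero. On that part exactly half of the eigenvalues of $J$ are positive, and at most half of those of $Q_nAQ_n$. Subtracting leaves the assertion for $\Omega=0$. ∎

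We now turn to the normal state of the model (1). The triplet solutions of Refs. [4,5] are those invariant under rotations about the spin $z$ axis and under the exchange $\uparrow\leftrightarrow\downarrow$. The exchange forces $G_\uparrow=G_\downarrow$ and makes the anomalous function odd in frequency. In the Nambu basis $(c_\uparrow,c_\downarrow^\dagger)$, the $p$ impurity then has

$$
\Delta_p=\begin{pmatrix}\Delta_N&\varphi\\ \varphi'&-\overline{\Delta_N}\end{pmatrix},\qquad
g_p^{-1}=\begin{pmatrix}w&-\varphi\\-\varphi'&-\bar w\end{pmatrix},\qquad
w=-i\omega+\epsilon_p-\mu-\Delta_N .
$$

Inverting the second matrix gives

$$
g_p^{\rm anom}=-\frac{\Delta_p^{\rm anom}}{|w|^2+\varphi\varphi'} .
\tag{10}
$$

**Theorem 1.** *Let $\beta<\infty$, and let $U_d,\epsilon_d,\epsilon_p,\mu$ be arbitrary. At every normal, spin-symmetric solution, all eigenvalues of $K$ in the triplet channel are real and strictly smaller than 1.*

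*Proof.* Choose the sector that is invariant under the two spin symmetries and odd under the gauge transformation $d\to id$, $c\to ic$. Its static kernels are the triplet perturbations, and $R=-1$ on them.

Put $X_\alpha=-\chi_\alpha$ on these kernels. Both operators are self-adjoint by eq. (5). By eq. (10), $X_p$ is multiplication by $|w|^{-2}>0$. Eq. (9) gives

$$
J=-\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
c-A=\begin{pmatrix}t^2X_d+c&1\\1&t^2X_p+c\end{pmatrix}.
$$

Let each block have dimension $m$ after truncation by $Q_n$. Then $J$ has $m$ positive eigenvalues, so by the Proposition $c-A$ has at least $m$ negative ones. Its lower right block is positive definite. The Schur complement of that block must therefore be negative definite:

$$
t^2X_d+c<(t^2X_p+c)^{-1}<(t^2X_p)^{-1}
$$

as forms on the truncated space. Multiply on both sides by $tX_p^{1/2}$ and let $n\to\infty$:

$$
t^4X_p^{1/2}X_dX_p^{1/2}\le1-c\,t^2X_p .
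\tag{11}
$$

The left side is self-adjoint and has the same nonzero eigenvalues as $K=t^4X_dX_p$. Since $X_p>0$, each of them is smaller than 1. By spin rotation, the other two triplet components have the same spectrum. ∎

Theorem 1 rules out a continuous transition, even from a metastable normal solution. It leaves open a jump to a triplet solution far from the normal one. The same Proposition shows that no such solution can be stable.

**Theorem 2.** *Let $\beta<\infty$. At every solution with $G_\uparrow=G_\downarrow$ and a nonzero anomalous function that is odd in frequency, $K$ has a real eigenvalue larger than 1. The unstable direction preserves the triplet ansatz.*

*Proof.* Take the static kernels invariant under the two spin symmetries. They now include normal as well as anomalous components. Let $\Lambda$ be the real antisymmetric matrix that generates gauge transformations, and put

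$$
u=\big([\Lambda,\Delta_d],[\Lambda,\Delta_p]\big)\ne0 .
$$

This is the Goldstone mode. Gauge covariance of eq. (3) gives $Mu=u$, so $Au=0$.

We first find the sign of $\langle u,Ju\rangle$. The Lehmann form gives $\Delta_p(\omega)^\dagger=\Delta_p(-\omega)$, so for odd $\varphi$ we have $\varphi'=-\bar\varphi$. It also makes $(\Delta_p-\Delta_p^\dagger)/2i$ nonnegative for $\omega>0$. Hence $|\varphi|\le{\rm Im}\,\Delta_N<|w|$.

The commutator with $\Lambda$ keeps only the anomalous entries. Eqs. (3) and (10) therefore give $u_d=-t^2\rho\,u_p$, with $\rho=(|w|^2-|\varphi|^2)^{-1}>0$. Since $Ru_p=-u_p$,

$$
j:=\langle u,Ju\rangle=2t^2\langle u_p,\rho\,u_p\rangle>0 .
\tag{12}
$$

We normalize $\|u\|=1$.

Suppose that $M$ has no real eigenvalue above 1 on these static kernels. Then

$$
A_s=J(1-sM)=sA+(1-s)J
$$

is invertible for $0\le s<1$. Fix $s_0<1$. Since $M$ is compact, the truncations of $A_s$ are invertible on all of $[0,s_0]$ when $n$ is large. The truncation of $A_{s_0}$ thus has the same number $m$ of positive eigenvalues as that of $A_0=J$.

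By the Proposition, there is a truncated static subspace $\mathcal L$ of dimension $m$ on which $\langle y,Ay\rangle\ge c\|y\|^2$. Let $v=y+\zeta Q_nu$ with $y\in\mathcal L$ and $\zeta\in\mathbb C$. We use $AQ_nu\to0$ and $2|\zeta|\|y\|\le j|\zeta|^2/2+2\|y\|^2/j$ to obtain

$$
\langle v,A_{s_0}v\rangle\ge\Big[s_0c-(1-s_0)\big(1+\tfrac2j\big)\Big]\|y\|^2+(1-s_0)\tfrac j2|\zeta|^2-o(1)\big(\|y\|^2+|\zeta|^2\big).
$$

Choose $s_0$ close enough to 1 that the bracket is positive, and then take $n$ large. The truncation of $A_{s_0}$ is now positive on a space of dimension $m+1$, a contradiction.

So $M$ has a real eigenvalue above 1. By eq. (4), its square is an eigenvalue of $K$. ∎

The second half of this proof used only $j>0$. Any linearly stable superconducting solution, including one that mixes even and odd frequencies, must therefore have $\langle u,Ju\rangle\le0$.

The method also covers the one-band Hubbard, periodic Anderson and Kondo models on the Bethe lattice. View a homogeneous normal solution as a solution of eq. (3) with two identical impurities. Because of the factor $i$ in $p=ic$, uniform pairing corresponds to the subspace $x_p=-x_d$, which is invariant under $J$ and $M$.

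Lemma 3 holds on this subspace with $a^T=a$: the map $a\mapsto a\hat\Delta+\hat\Delta^Ta$ preserves symmetric kernels and has dense range among them. The Proposition follows as before. On static triplet kernels we now have $J=1$, so it gives $1-M\ge c$. *In all these models the uniform triplet eigenvalue is smaller than 1 at every $T>0$.* The argument does not exclude staggered odd-frequency pairing, such as Hoshino and Kuramoto found in the two-channel Kondo lattice [16].

In conclusion, the two-band Hubbard model on the infinitely connected Bethe lattice has neither a triplet instability nor a stable triplet solution at any positive temperature. The bound $\lambda<1$ holds uniformly in $T$, so the exact eigenvalues cannot approach 1.75 as $T\to0$. At fixed $T$, eigenvalues computed from finite baths converge to the exact ones when the baths converge [15]. The triplet eigenvalue of Ref. [5], computed with finite baths at $T=0$, thus cannot describe the low-temperature limit of eq. (2). We have not identified its numerical origin, and we make no claim about zero-temperature solutions that are not limits of thermal ones.

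Finally, our result settles only one of the two channels studied in Ref. [5]. On singlet kernels $R=+1$. An instability then adds a positive eigenvalue to $A$ instead of removing one, which the Proposition allows. We neither confirm nor exclude singlet superconductivity at small doping. Since the same numerical procedure produced both reported eigenvalues, an independent calculation of the singlet one is needed. The bound of Theorem 1 provides an exact test for any such calculation.
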